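\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\upC}{\mathrm C}
\newcommand{\upL}{\mathrm L}
\newcommand{\iu}{\mathrm i}
\newcommand{\norm}[1]{\lVert #1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Discontinuous derivations of amenable Banach algebras]{Discontinuous derivations of amenable Banach algebras, and an amenable integral domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an amenable Banach function algebra on $[0,1]$ in which every non-zero function is non-zero almost everywhere. In particular, an infinite dimensional commutative amenable Banach algebra can be an integral domain. Assuming the continuum hypothesis, we obtain from the same construction a separable commutative amenable Banach algebra that has a discontinuous derivation into itself, as well as two inequivalent complete algebra norms.
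\end{abstract}

\maketitle

\section{Introduction and overview}\label{sec:intro}

A Banach algebra is amenable when all its bounded derivations with values in dual Banach bimodules are inner \cite{johnson}. For many of the best known examples, the word `bounded' is superfluous. Ringrose showed in \cite{ringrose} that every derivation of a $\upC^\ast$-algebra with values in a Banach bimodule is continuous. The same is known for $\upL^1(G)$ when $G$ is, for example, abelian, compact, or connected; see \cite{jewell,willis}. It is an old question whether amenability by itself forces all derivations to be continuous. We refer to \cite[Chapter~5]{dales} and \cite{runde} for the background.

The usual proofs of continuity have two ingredients; see \cite{jewell}. The first is that closed ideals of finite codimension have bounded approximate identities, which is true in every amenable Banach algebra. The second is a good supply of zero divisors in the infinite dimensional quotients. In fact, the prime ideal theorem of Bade and Curtis \cite{bade_curtis} implies that a commutative amenable Banach algebra can have a discontinuous derivation into a symmetric module only if one of its quotients by a closed ideal is an infinite dimensional integral domain. This leads to a second well-known question: is $\CC$ the only commutative amenable Banach algebra that is an integral domain?

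As far as we know, both questions have remained open. De Jeu, El Harti, and Pinto \cite{dehp} prove the amenability of a class of crossed products $\ell^1(G,A;\alpha)$ by applying Johnson's averaging argument to a bounded group of invertible elements with dense linear span. They also point out how little is known for other algebras of $\upL^1$-type, weighted ones included. In a commutative Banach algebra, however, a bounded group with a non-scalar element always produces zero divisors. Uniform algebras are of no help either, since the amenable ones are $\upC^\ast$-algebras \cite{sheinberg}. The closest earlier results that we know are Read's commutative radical amenable algebras \cite{read}, and the radical integral domain of Loy, Read, Runde, and Willis \cite{lrrw}, which is weakly amenable but not amenable.

We answer the second question in the negative. There is an amenable Banach function algebra with character space $[0,1]$ in which no non-zero function vanishes on a set of positive measure (see Theorem~\ref{thm:domain}). Under the continuum hypothesis (CH), we answer the first question in the negative as well. There is then a separable commutative unital amenable Banach algebra $B$ with a discontinuous derivation $D\colon B\to B$, and the complete algebra norm of $B$ is not unique up to equivalence (see Theorem~\ref{thm:derivation}). The algebra $B$ is constructed without CH, which is used only to obtain $D$. We do not know whether this use can be avoided.

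It may help to see first why the obvious approach fails. The Beurling algebra $\ell^1(\ZZ,e^{\varepsilon|j|})$ consists of analytic functions, and for small $\varepsilon>0$ it is nearly amenable. If one simply lets $\varepsilon$ tend to zero, then one arrives at $\ell^1(\ZZ)$, and zero divisors appear. We therefore keep the old generators with their old weights, and at each step we add new ones with smaller weights. These are the functions $\exp(2\pi\iu Nx^l)$ for $l=1,2,3$, with $N$ very large. They separate the points of $[0,1]$, so that a F\o lner set for them gives an approximate diagonal for the coordinate function. At the same time, all non-trivial monomials in them oscillate rapidly. For an element of moderate $\ell^1$-norm, the distribution of its values is therefore almost unchanged if the new generators are replaced with random constants. After this replacement the function is analytic, and the set where it is small can be estimated.

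For the discontinuous derivation, we first produce a continuous derivation with values in a space of $\upL^{1/2}$-type. Amenability does not prohibit this, because that space is not locally convex. We then map back into a Banach module by a module map that is constructed by transfinite induction. The induction can proceed because certain determinants either vanish identically or vanish almost nowhere.

Several of the ideas involved have a history. Improving an approximate diagonal step by step is the strategy of \cite{read}. Obtaining quasi-analyticity from very good approximation along a sparse sequence of scales goes back to S.\,N.~Bernstein. Our use of the harmonic series is modelled on Ribe's non-locally convex space and its realisation in $\upL^p$ for $p<1$; see \cite{ribe,kpr}. The combination of CH with a Mittag-Leffler argument is familiar from the work of Dales and of Esterle on discontinuous homomorphisms; see \cite{dales}.

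The remaining sections have the following content.

Section~\ref{sec:prelim} fixes the notation and records three elementary facts.

Section~\ref{sec:module_maps} gives a general construction of module maps. This is where CH enters.

Section~\ref{sec:weighted} introduces the weighted $\ell^1$-algebra from which both examples are made, and establishes the estimates for it.

The main results, Theorems~\ref{thm:domain} and~\ref{thm:derivation}, are proved in Section~\ref{sec:main}.

Section~\ref{sec:comparison} compares the examples with crossed products and states what is left open.

\section{Preliminaries}\label{sec:prelim}

All algebras are complex. A \emph{derivation} is a linear map $D$ such that $D(ab)=Da\cdot b+a\cdot Db$; continuity is not part of the definition. A unital Banach algebra $C$ is amenable if there is a bounded sequence $(\Delta_n)$ in the projective tensor product $C\widehat\otimes C$ such that multiplication maps each $\Delta_n$ to $1$, and such that $a\cdot\Delta_n-\Delta_n\cdot a\to0$ for all $a\in C$; see \cite{johnson_diagonals}. If, moreover, $\norm{\Delta_n}\to1$, then $C$ has \emph{amenability constant} $1$.

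For a commutative monoid $S$ with a submultiplicative weight $\omega\geq1$, we let $\ell^1(S,\omega)$ be the convolution algebra of all $f=\sum_s f(s)\delta_s$ such that $\norm f=\sum_s|f(s)|\omega(s)<\infty$. For $m\in\ZZ^k$, we write $|m|=\sum_i|m(i)|$.

We put $I=[0,1]$ and $\Xi=[0,1)$, with variables $x$ and $\xi$, respectively. Both carry Lebesgue measure $\lambda$. The notation $\upL^p$ always refers to $I$, and $\upL^0$ is the algebra of all measurable functions on $I$ modulo null functions. Functions of $x$ alone, or of $\xi$ alone, will also be regarded as functions on $I\times\Xi$.

\begin{definition}
A unital subalgebra $Q$ of $\upL^0$ is \emph{quasi-analytic} if every non-zero element of $Q$ is non-zero almost everywhere.
\end{definition}

For a measurable function $F$ on $I\times\Xi$, put
\[
[F]=\int_\Xi\norm{F(\cdot,\xi)}_4^{1/2}\,d\xi,\qquad
q(F)(x)=\Big(\int_\Xi|F(x,\xi)|^{1/2}\,d\xi\Big)^2 .
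\]
Let $M$ be the space of all $F$ with $[F]<\infty$, modulo null functions. It is a complete metric vector space for the distance $[F-G]$, and convergence in $M$ implies convergence in measure. We have
\[
q(aF)=|a|\,q(F)\quad(a\in\upL^0),\qquad q(F+G)\leq2q(F)+2q(G).
\]
Minkowski's integral inequality in $\upL^8$ gives $\norm{q(F)}_4\leq[F]^2$. In particular, $q(F)\in\upL^4$ for $F\in M$.

The first fact that we need is a case of van der Corput's lemma; see \cite[Chapter~VIII, \S1.2]{stein}. It applies because a polynomial with integer coefficients of degree $l\geq1$ has a constant $l$-th derivative of modulus at least $1$.

\begin{lemma}\label{lem:corput}
For every $k\geq1$, there is a constant $c_k$ such that
\[
\Big|\int_I g(x)e^{2\pi\iu NR(x)}\,dx\Big|\leq c_kN^{-1/k}\big(\norm g_\infty+\norm{g'}_\infty\big)
\]
for all $N\geq1$, all $g\in\upC^1(I)$, and all non-constant $R\in\ZZ[x]$ of degree at most~$k$.
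\end{lemma}

\begin{lemma}\label{lem:separation}
If $N>0$ and $N^2$ is irrational, then the map $x\mapsto(e^{2\pi\iu Nx^l})_{l=1}^3$ from $I$ into $\TT^3$ is injective.
\end{lemma}

\begin{proof}
Suppose that $x\neq y$, and that $a_l=N(x^l-y^l)$ is an integer for $l=1,2,3$. Then $a_1\neq0$ and
\[
4a_3/a_1-3(a_2/a_1)^2=(x-y)^2=a_1^2/N^2,
\]
so that $N^2$ is rational.
\end{proof}

For $k\geq1$, divide $\Xi$ into $k$ half-open intervals of equal length. For $1\leq i\leq k$, let $h_{k,i}$ take the values $k/1,k/2,\ldots,k/k$ on these intervals in cyclic order, starting at the $i$-th one. Then
\[
\frac1k\sum_{i=1}^kh_{k,i}=H_k:=1+\frac12+\cdots+\frac1k .
\]
These averages tend to infinity, whereas the following bound does not depend on $k$.

\begin{lemma}\label{lem:harmonic}
If $a_1,\ldots,a_k\geq0$ and $\sum_ia_i\leq1$, then the function $Z=\big(\sum_i(a_ih_{k,i})^{4/3}\big)^{3/4}$ satisfies $\int_\Xi Z^{1/2}\,d\xi\leq4$.
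\end{lemma}

\begin{proof}
We have $\lambda(h_{k,i}>t)\leq1/t$ for $t>0$. Hence
\[
\lambda(Z>t)\leq\sum_i\int_\Xi\min\big\{1,(a_ih_{k,i}/t)^{4/3}\big\}\,d\xi
\leq\sum_i\int_0^1\frac{a_i}{ts^{3/4}}\,ds\leq\frac4t .
\]
Therefore $\int_\Xi Z^{1/2}\,d\xi\leq\int_0^\infty\min\{1,4/s^2\}\,ds=4$.
\end{proof}

\section{Module maps over quasi-analytic algebras}\label{sec:module_maps}

In this section, $Q$ is an arbitrary quasi-analytic subalgebra of $\upL^0$. We put
\[
M_Q=\{\,F\in M: F(\cdot,\xi)\in Q\text{ for almost all }\xi\,\}.
\]
This is a module over $Q\cap\upL^\infty$, and our aim is to construct non-zero module maps from it into $\upL^2$.

We call $F_1,\ldots,F_r\in M_Q$ \emph{independent} if, for almost all $x$, the functions $F_1(x,\cdot),\ldots,F_r(x,\cdot)$ are linearly independent modulo null functions on $\Xi$. An infinite family is independent if all its finite subfamilies are. Quasi-analyticity is used only through the following dichotomy.

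\begin{lemma}\label{lem:dichotomy}
Let $F_1,\ldots,F_r\in M_Q$, where $r\geq1$ and $F_1,\ldots,F_{r-1}$ are independent. Then either $F_1,\ldots,F_r$ are independent, or $F_r=\sum_{i<r}a_iF_i$ for some $a_i\in\upL^0$.
\end{lemma}

\begin{proof}
Put $G_i=F_i/(1+\sum_j|F_j|)$, and let $\Gamma(x)$ be the Gram matrix of $G_1(x,\cdot),\ldots,G_r(x,\cdot)$. It depends measurably on $x$, and
\[
r!\det\Gamma(x)=\int_{\Xi^r}\big|\det\big(G_i(x,\xi_j)\big)_{i,j}\big|^2\,d\xi_1\cdots d\xi_r .
\]
Suppose that $Y=\{x:\det\Gamma(x)=0\}$ has positive measure. For almost all $(\xi_1,\ldots,\xi_r)$, the function $x\mapsto\det(F_i(x,\xi_j))_{i,j}$ belongs to $Q$ and vanishes almost everywhere on $Y$. It is therefore zero. By Fubini's theorem, $Y$ has full measure. Thus $F_r(x,\cdot)$ is a linear combination of the other $F_i(x,\cdot)$ for almost all $x$. The coefficients are obtained from the entries of $\Gamma(x)$ by Cramer's rule, so they are measurable.
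\end{proof}

The next lemma is an instance of the Mittag-Leffler argument.

\begin{lemma}\label{lem:mittag_leffler}
Let $\rho_n,a_n\in\upL^0$ for $n\geq1$. Suppose that $\rho_n\geq\rho_{n+1}>0$ almost everywhere and that $(a_{n+1}-a_n)/\rho_n\in\upL^4$ for all $n$. Then there exists $y\in\upL^0$ such that $(y-a_n)/\rho_n\in\upL^4$ for all $n$.
\end{lemma}

\begin{proof}
We construct $y_n$ with $(y_n-a_n)/\rho_n\in\upL^4$, starting with $y_1=a_1$. Given $y_n$, the function $g=(a_{n+1}-y_n)/\rho_n$ is in $\upL^4$. Since $\rho_{n+1}>0$, there exists $c>0$ such that $\norm{g\mathbf 1_Y}_4\leq2^{-n}$, where $Y=\{\rho_{n+1}<c\rho_n\}$. Let $y_{n+1}$ equal $a_{n+1}$ on $Y$ and $y_n$ elsewhere. Then
\[
|y_{n+1}-a_{n+1}|/\rho_{n+1}\leq|g|/c,\qquad
\norm{(y_{n+1}-y_n)/\rho_n}_4\leq2^{-n}.
\]
As the $\rho_n$ decrease, $\sum_{r\geq n}\norm{(y_{r+1}-y_r)/\rho_n}_4<\infty$ for every $n$. Hence $(y_r)$ converges almost everywhere, and its limit is as required.
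\end{proof}

\begin{proposition}\label{prop:module_map}
Assume \textup{CH}. Let $F_0\in M_Q$ be non-zero. Then there exists a linear map $\Lambda\colon M_Q\to\upL^2$ such that $\Lambda F_0\neq0$, and such that $\Lambda(aF)=a\Lambda F$ for all $a\in Q\cap\upL^\infty$ and $F\in M_Q$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:dichotomy}, the family $\{F_0\}$ is independent. Extend it to a maximal independent family in $M_Q$. This family is a basis of its $\upL^0$-linear span $V$, and $V$ contains $M_Q$ by the same lemma. Since $M$ has cardinality $2^{\aleph_0}$, CH allows us to well-order the family, with $F_0$ first, so that every member has only countably many predecessors.

We define an $\upL^0$-linear map $\Lambda\colon V\to\upL^0$ by choosing its values on the basis recursively. We maintain the following property: for every finite set of basis elements that have been treated, there exists $C\in\upL^4$ such that
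\begin{equation}\label{eq:control}
|\Lambda G|\leq Cq(G)\quad\text{for all $G$ in its $\upL^0$-linear span.}
\end{equation}
We start with $\Lambda F_0=q(F_0)$, for which $C=1$ will do.

Let $F$ be a later basis element, and suppose that its predecessors have been treated. Write the set of these as an increasing union of a sequence of finite sets. Let $V_n$ be the corresponding spans, with functions $C_n\geq0$ as in \eqref{eq:control}. Let $\rho_n$ be the pointwise infimum of $q(F-G)$ over the countably many linear combinations $G$ of the basis of $V_n$ with constant coefficients in $\mathbb Q+\iu\mathbb Q$. By continuity, allowing all complex coefficients gives the same infimum. Hence
\[
\rho_{n+1}\leq\rho_n\leq q(F-G)\qquad(G\in V_n).
\]
Finite dimensional subspaces of $\upL^{1/2}(\Xi)$ are closed, so independence implies that $\rho_n>0$ almost everywhere. On selecting, for each $x$, the first suitable combination in a fixed enumeration, we find $G_n\in V_n$ with $q(F-G_n)\leq2\rho_n$.

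Now $q(G_{n+1}-G_n)\leq8\rho_n$, so that $|\Lambda G_{n+1}-\Lambda G_n|\leq8C_{n+1}\rho_n$. By Lemma~\ref{lem:mittag_leffler}, we can choose $\Lambda F$ in such a way that
\[
C_n':=|\Lambda F-\Lambda G_n|/\rho_n\in\upL^4\qquad(n\geq1).
\]
For $G\in V_n$, we have $q(G_n+G)\leq2q(F+G)+4\rho_n\leq6q(F+G)$. Consequently,
\[
|\Lambda(F+G)|\leq C_n'\rho_n+C_nq(G_n+G)\leq(C_n'+6C_n)\,q(F+G).
\]
The same bound follows for $bF+G$ with $b\in\upL^0$: divide by $b$ where $b\neq0$, and use the bound on $V_n$ where $b=0$. Thus \eqref{eq:control} is maintained, and the recursion is complete.

Every $F\in M_Q$ lies in the span of finitely many basis elements. Since $q(F)\in\upL^4$, \eqref{eq:control} and H\"older's inequality show that $\Lambda F\in\upL^2$.
\end{proof}

\section{A weighted $\ell^1$-algebra}\label{sec:weighted}

Let $(\zeta_n)_{n\geq1}$ list the indicator functions of the intervals $[a,b)\subset\Xi$ with rational $a<b$, each of them occurring infinitely often.

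We shall define an increasing sequence of commutative monoids $S_n$, a weight $\omega$ on them, entire functions $e_s$, and connected open sets $U_n\subset\CC$ containing $I$, such that
\begin{equation}\label{eq:analytic}
|e_s|\leq1\text{ on }I\quad\text{and}\quad|e_s|\leq\omega(s)\text{ on }U_n\qquad(s\in S_n).
\end{equation}
Put $S_0=\{0\}$, $\omega(0)=1$, $e_0=1$, and $U_0=\CC$. The auxiliary constants start with $L_0=2$, $\sigma_1=1$, and $\tau_0=\kappa_0=1/2$. Step $n\geq1$ consists of the following choices, made in this order.

\smallskip
(1) Choose $k_n$ such that $4(n/H_{k_n})^{1/2}\leq\sigma_n/2$. Put $L_n=\max\{L_{n-1},nk_n\}$, and put $\eta_{n,i}=n\zeta_nh_{k_n,i}/H_{k_n}$ for $1\leq i\leq k_n$. Then
\begin{equation}\label{eq:average}
0\leq\eta_{n,i}\leq L_n,\qquad\frac1{k_n}\sum_{i=1}^{k_n}\eta_{n,i}=n\zeta_n .
\end{equation}
Choose $0<\tau_n\leq\min\{\tau_{n-1},\kappa_{n-1}\}$ such that $(\tau_n^{1/4}L_n)^{1/2}\leq\sigma_n/2$.

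\smallskip
(2) By \eqref{eq:analytic} and Cauchy's estimates, the functions $e_s/\omega(s)$ for $s\in S_{n-1}$ form a bounded subset of $\upC^1(I)$. By Lemma~\ref{lem:corput}, we can therefore choose $N_n\geq1$, with $N_n^2$ irrational, such that
\begin{equation}\label{eq:oscillation}
\Big|\int_Ie_s(x)e^{2\pi\iu N_nR(x)}\,dx\Big|\leq\tau_n\omega(s)
\end{equation}
for all $s\in S_{n-1}$ and all non-constant $R\in\ZZ[x]$ of degree at most $k_n+3$. Put
\[
u_{n,l}(z)=e^{2\pi\iu N_nz^l}\quad(1\leq l\leq3),\qquad
v_{n,i}(z)=e^{2\pi\iu N_nz^{3+i}}\quad(1\leq i\leq k_n).
\]
We write $u_n$ and $v_n$ for these tuples, and use multi-index notation.

\smallskip
(3) By Lemma~\ref{lem:separation} and the theorems of Tietze and Fej\'er, there is a Laurent polynomial $P_n$ in three variables such that $P_n(\TT^3)\subset I$ and $|x-P_n(u_n(x))|\leq\tau_n/n$ for $x\in I$. Define the entire function $w_n$ by
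\begin{equation}\label{eq:coordinate}
z=P_n(u_n(z))+w_n(z)/n .
\end{equation}
On $I$, it is real valued and bounded in modulus by $\tau_n$.

\smallskip
(4) Regard $P_n$ as an element of $\ell^1(\ZZ^3)$. For a sufficiently large cube $K_n\subset\ZZ^3$, the tensor
\[
\Delta_n=\frac1{\#K_n}\sum_{j\in K_n}\delta_j\otimes\delta_{-j}
\]
satisfies
\begin{equation}\label{eq:folner}
\norm{\Delta_n}<1+1/n,\qquad\norm{P_n\cdot\Delta_n-\Delta_n\cdot P_n}<1/n .
\end{equation}
All supports here are finite. We can thus choose $\varepsilon_n>0$ so small that \eqref{eq:folner} also holds in the projective tensor square of $\ell^1(\ZZ^3,e^{\varepsilon_n|j|})$. We further require that $P_n(z_1,z_2,z_3)$ be within distance $1/n$ of $I$ whenever all $|z_l|$ lie in $[e^{-\varepsilon_n},e^{\varepsilon_n}]$.

\smallskip
(5) Put $S_n=S_{n-1}\times\ZZ^3\times\ZZ^{k_n}\times\NN_0$, and
\[
\omega(s,j,m,p)=\omega(s)e^{\varepsilon_n|j|}2^{|m|},\qquad
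e_{(s,j,m,p)}=e_s\,u_n^j\,v_n^m\,w_n^p .
\]
Choose a connected open neighbourhood $U_n\subset U_{n-1}$ of $I$ on which $|u_{n,l}^{\pm1}|\leq e^{\varepsilon_n}$, $|v_{n,i}^{\pm1}|\leq2$, and $|w_n|\leq1$. Then \eqref{eq:analytic} holds.

\smallskip
(6) Choose $0<t_n<1$ such that
\begin{equation}\label{eq:small_values}
\lambda\{x\in I:|g(x)|\leq2t_n\}\leq1/n
\end{equation}
for every holomorphic $g$ on $U_n$ with $\sup_{U_n}|g|\leq L_n^n$ and $\sup_I|g|\geq1/n$. This is possible, because otherwise Montel's theorem would produce a non-zero holomorphic function on $U_n$ that vanishes on a subset of $I$ of measure at least $1/n$. Put
\[
\sigma_{n+1}=\tfrac12\sigma_n(t_nL_n^{-n})^{1/2}.
\]

(7) Let $\psi(z)=\min\{1,|z|\}$. Choose a continuous function $\varphi_n\colon\CC\to[0,1]$ that equals $1$ for $|z|\leq t_n$ and $0$ for $|z|\geq2t_n$. Approximate each of $\psi$ and $\varphi_n$ to within $1/(3n)$ on the disc $|z|\leq2L_n^n$ by a polynomial $\sum c_{ab}z^a\overline z^b$. Choose $\kappa_n>0$ such that
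\[
\kappa_n\sum|c_{ab}|(2L_n^n)^{a+b}\leq1/(3n)
\]
for both polynomials. This ends step $n$.

\smallskip
Put $S=\bigcup_nS_n$, $W=\ell^1(S,\omega)$, and $W_n=\ell^1(S_n,\omega)$. An element of $S$ is a finitely supported sequence $s=(j_n,m_n,p_n)_{n\geq1}$. Changing the signs of all $j_n$ and $m_n$, and conjugating the coefficients, gives an isometric involution on $W$. The formula
\[
\widehat f=\sum_{s\in S}f(s)\,e_s|_I
\]
defines a contractive unital $^\ast$-homomorphism from $W$ into $\upC(I)$. By \eqref{eq:coordinate}, the image of $W_1$ contains the polynomials.

The basic estimate is
\begin{equation}\label{eq:basic}
\Big|\int_Ie_s\,dx\Big|\leq\tau_n\omega(s)\qquad(s\in S\setminus S_{n-1}).
\end{equation}
Indeed, let $s\in S_r\setminus S_{r-1}$, so that $r\geq n$ and $\tau_r\leq\tau_n$. If $p_r\geq1$, then $|e_s|\leq\tau_r$ on $I$. If $p_r=0$, then $(j_r,m_r)\neq0$, and \eqref{eq:oscillation} for step $r$ applies.

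We can now make precise how the later generators are replaced with random constants. Let $\Theta_n=\prod_{r>n}\TT^{3+k_r}$, with Haar probability measure $d\theta$. For $\theta=(\theta_r)\in\Theta_n$, define $\Phi_\theta\colon W\to W_n$ as follows. If $p_r\neq0$ for some $r>n$, then $\Phi_\theta\delta_s=0$. Otherwise,
\[
\Phi_\theta\delta_s=\Big(\prod_{r>n}\theta_r^{(j_r,m_r)}\Big)\delta_{s'},
\]
where $s'\in S_n$ is the truncation of $s$. Each $\Phi_\theta$ is a contractive $^\ast$-homomorphism that fixes $W_n$ pointwise. For $s\notin S_n$, the average of $\Phi_\theta\delta_s$ over $\theta$ is zero.

\begin{lemma}\label{lem:transfer}
Let $f\in W$ with $\norm f\leq2L_n^n$, and let $\varphi$ be $\psi$ or $\varphi_n$. Then
\[
\Big|\int_I\varphi(\widehat f\,)\,dx-\int_{\Theta_n}\int_I\varphi(\widehat{\Phi_\theta f})\,dx\,d\theta\Big|\leq\frac1n .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:basic}, every $g\in W$ satisfies
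\[
\Big|\int_I\widehat g\,dx-\int_{\Theta_n}\int_I\widehat{\Phi_\theta g}\,dx\,d\theta\Big|\leq\tau_{n+1}\norm g\leq\kappa_n\norm g .
\]
Apply this to $g=\sum c_{ab}f^a(f^\ast)^b$, with the coefficients from (7). The right hand side is then at most $1/(3n)$. Replacing the polynomial with $\varphi$ changes each of the two integrals by at most $1/(3n)$.
\end{proof}

We shall need quasi-analyticity for an algebra that is somewhat larger than the image of $W$.

\begin{definition}\label{def:Q}
From now on, $Q$ denotes the set of all $g\in\upL^0$ for which there exist an integer $r\geq1$ and a sequence $(f_n)$ in $W$ such that
\[
\norm{f_n}\leq L_n^r\quad\text{and}\quad
\lambda\big(|g-\widehat{f_n}|>t_nL_n^{r-n}\big)\to0 .
\]
\end{definition}

\begin{proposition}\label{prop:quasi_analytic}
The set $Q$ is a quasi-analytic subalgebra of $\upL^0$, and it contains $\widehat f$ for every $f\in W$.
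\end{proposition}

\begin{proof}
Since $L_n\geq2$, constant sequences show that $\widehat f\in Q$, and the integer $r$ can always be increased. Let $g,g'\in Q$, with sequences $(f_n)$ and $(f_n')$ and a common $r$. Then $(f_n+f_n')$ and $r+1$ show that $g+g'\in Q$. For $n\geq r$, outside a set whose measure tends to zero, we have $|g'|\leq2L_n^r$ and $|gg'-\widehat{f_nf_n'}|\leq3t_nL_n^{2r-n}$. Hence $(f_nf_n')$ and $2r+2$ show that $gg'\in Q$.

Let $g\in Q$ be non-zero, with a sequence $(f_n)$ as in the definition. Then $\widehat{f_n}\to g$ in measure, and $\beta=\int_I\psi(g)\,dx$ is positive. Let $b_n$ be the measure of
\[
Y_n=\{\,\theta\in\Theta_n:\norm{\widehat{\Phi_\theta f_n}}_\infty<1/n\,\}.
\]
We claim that $b_n\to0$. Take $0<\varepsilon<\beta/2$, and choose $h\in W_1$ with $\int_I\psi(g-\widehat h)\,dx<\varepsilon$. As $\psi$ is subadditive, $\int_I\psi(\widehat h)\,dx\geq\beta/2$. For large $n$, Lemma~\ref{lem:transfer} applies to $f_n-h$. Since $\Phi_\theta h=h$, it yields
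\[
\limsup_{n\to\infty}\int_{\Theta_n}\int_I\psi\big(\widehat{\Phi_\theta f_n}-\widehat h\big)\,dx\,d\theta\leq\varepsilon .
\]
For $\theta\in Y_n$, the inner integral is at least $\beta/2-1/n$. Hence $\limsup_nb_n\leq2\varepsilon/\beta$, which proves the claim.

For $n\geq r$, \eqref{eq:analytic} shows that $\widehat{\Phi_\theta f_n}$ extends holomorphically to $U_n$ with bound $L_n^n$. If $\theta\notin Y_n$, then \eqref{eq:small_values} applies to this function. Using Lemma~\ref{lem:transfer} once more, we obtain
\[
\lambda\big(|\widehat{f_n}|\leq t_n\big)\leq\int_I\varphi_n(\widehat{f_n})\,dx\leq b_n+2/n .
\]
It follows that
\[
\lambda(g=0)\leq\lambda\big(|g-\widehat{f_n}|>t_n\big)+\lambda\big(|\widehat{f_n}|\leq t_n\big)\to0 .\qedhere
\]
\end{proof}

The functions $v_{n,i}$ and $\eta_{n,i}$ have been included in order to define a derivation. Let $W'\subset W$ be the weighted $\ell^1$-algebra on $S$ for the larger weight $\omega(s)3^{\sum_n|m_n|}$, and denote its norm by $\norm\cdot'$. For $\xi\in\Xi$, define $\partial_{n,\xi}\colon W'\to W$ by
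\[
\partial_{n,\xi}\delta_s=\langle m_n,\eta_n(\xi)\rangle\,\delta_s,
\quad\text{where}\quad
\langle m,\eta_n(\xi)\rangle=\sum_{i=1}^{k_n}m(i)\eta_{n,i}(\xi).
\]
These maps are bounded derivations, and \eqref{eq:average} gives
\begin{equation}\label{eq:partial_sums}
\Big\|\sum_{r\leq n}\partial_{r,\xi}f\Big\|\leq L_n\norm f'.
\end{equation}
Put $(d_nf)(x,\xi)=\widehat{\partial_{n,\xi}f}(x)$. This is a step function of $\xi$ with values in $\upC(I)$.

\begin{proposition}\label{prop:d}
For every $f\in W'$, the series $df=\sum_nd_nf$ converges in $M$, and $df\in M_Q$. The map $d\colon W'\to M$ is linear and continuous, and
\[
d(fg)=\widehat f\,dg+\widehat g\,df\qquad(f,g\in W').
\]
\end{proposition}

\begin{proof}
Let $\norm f'\leq1$, and fix $n$. We first show that $[d_nf]\leq\sigma_n$. For $m\in\ZZ^{k_n}$, let $f_m$ be the part of $f$ that is supported on $\{s:m_n=m\}$. Put
\[
a_i=\sum_{m:\,m(i)\neq0}|m|\,\norm{f_m}\qquad(1\leq i\leq k_n).
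\]
Then $\sum_ia_i\leq\sum_m|m|^2\norm{f_m}\leq\sum_m3^{|m|}\norm{f_m}\leq1$.

Fix $\xi$, and put $g_m=\langle m,\eta_n(\xi)\rangle f_m$ and $\beta_m=\norm{g_m}$. Then $\norm\beta_1\leq L_n$. Since $|\langle m,\eta_n(\xi)\rangle|\leq|m|\max_{m(i)\neq0}\eta_{n,i}(\xi)$ for $m\neq0$, we also have
\begin{equation}\label{eq:beta}
\sum_m\beta_m^{4/3}
\leq\sum_i\eta_{n,i}(\xi)^{4/3}\sum_{m:\,m(i)\neq0}\big(|m|\,\norm{f_m}\big)^{4/3}
\leq\sum_i\big(a_i\eta_{n,i}(\xi)\big)^{4/3}.
\end{equation}
Expand $\norm{\sum_m\widehat{g_m}}_4^4$ as the sum of the integrals of the images of the products $g_ag_bg_c^\ast g_e^\ast$, where $a,b,c,e\in\ZZ^{k_n}$. If $a+b\neq c+e$, then this product is supported outside $S_{n-1}$, and \eqref{eq:basic} bounds its integral by $\tau_n\beta_a\beta_b\beta_c\beta_e$. The other terms contribute at most $\norm{\beta*\beta}_2^2$. Young's inequality now gives
\[
\norm{(d_nf)(\cdot,\xi)}_4^4\leq\norm\beta_{4/3}^4+\tau_nL_n^4 .
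\]
Take eighth roots and integrate over $\xi$. By \eqref{eq:beta}, Lemma~\ref{lem:harmonic}, and the choices in (1),
\[
[d_nf]\leq4(n/H_{k_n})^{1/2}+(\tau_n^{1/4}L_n)^{1/2}\leq\sigma_n .
\]

Since $\sigma_{n+1}\leq\sigma_n/2$, the series for $df$ converges. By homogeneity, $[dg]\leq2(\norm g')^{1/2}$ for all $g\in W'$, so $d$ is continuous. The Leibniz rule passes from the $d_n$ to $d$.

To see that $df\in M_Q$, put $T_n(\xi)=\sum_{r>n}\norm{(d_rf)(\cdot,\xi)}_4^{1/2}$. Then
\[
\int_\Xi T_n\,d\xi\leq2\sigma_{n+1}=\sigma_n(t_nL_n^{-n})^{1/2}.
\]
Hence $\sum_nT_n/(t_nL_n^{-n})^{1/2}$ is integrable, and its terms tend to zero for almost all $\xi$. For such $\xi$,
\[
\Big\|(df)(\cdot,\xi)-\sum_{r\leq n}\widehat{\partial_{r,\xi}f}\,\Big\|_4\leq T_n(\xi)^2=o(t_nL_n^{-n}).
\]
Chebyshev's inequality and \eqref{eq:partial_sums} show that $(df)(\cdot,\xi)$ satisfies Definition~\ref{def:Q}.
\end{proof}

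\section{Amenability and discontinuous derivations}\label{sec:main}

If $X$ is an element of a unital Banach algebra and $g$ is entire, then $g(X)$ is defined by the power series of $g$. The following criterion will be applied twice.

\begin{lemma}\label{lem:amenable}
Let $C$ be a unital Banach algebra in which the polynomials in an element $X$ are dense. Suppose that $\norm{u_n^j(X)}\leq e^{\varepsilon_n|j|}$ and $\norm{w_n(X)}\leq1$ for all $n\geq1$ and $j\in\ZZ^3$. Then $C$ is amenable, with amenability constant $1$.
\end{lemma}

\begin{proof}
The map $\delta_j\mapsto u_n^j(X)$ is a contractive homomorphism from $\ell^1(\ZZ^3,e^{\varepsilon_n|j|})$ into $C$. Denote the image of $\Delta_n$ in $C\widehat\otimes C$ by $\Delta_n$ again. Multiplication maps it to $1$, and its norm is at most $1+1/n$. By \eqref{eq:coordinate} and \eqref{eq:folner},
\[
\norm{X\cdot\Delta_n-\Delta_n\cdot X}\leq\frac1n+\frac2n\norm{\Delta_n}\leq\frac5n .
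\]
The elements $a$ for which $a\cdot\Delta_n-\Delta_n\cdot a\to0$ form a closed unital subalgebra. It contains $X$, so it equals $C$.
\end{proof}

\begin{theorem}\label{thm:domain}
There exists a self-adjoint unital Banach function algebra $A$ on $[0,1]$ with the following properties:
\begin{enumerate}
\item The polynomials are dense in $A$, and the character space of $A$ is $[0,1]$;
\item $A$ is amenable, with amenability constant $1$;
\item The zero set of every non-zero element of $A$ has Lebesgue measure zero.
\end{enumerate}
In particular, $A$ is an infinite dimensional commutative semisimple amenable Banach algebra that is an integral domain.
\end{theorem}

\begin{proof}
Let $A=\{\widehat f:f\in W\}$, with the quotient norm. This is a self-adjoint Banach function algebra, and it contains the coordinate function $X$. Its norm dominates the supremum norm, so $g(X)=g|_I$ for every entire function $g$. As the $e_s$ are entire, the polynomials are dense. Part (2) now follows from Lemma~\ref{lem:amenable}, and part (3) from Proposition~\ref{prop:quasi_analytic}.

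Let $\chi$ be a character, and put $z=\chi(X)$. Then $|u_{n,l}(z)^{\pm1}|\leq e^{\varepsilon_n}$ and $|w_n(z)|\leq1$. By \eqref{eq:coordinate} and the choice of $\varepsilon_n$, the distance from $z$ to $I$ is at most $2/n$ for every $n$. Thus $z\in I$, and $\chi$ is evaluation at $z$.
\end{proof}

The second algebra records both $\widehat f$ and $df$. Let $\zeta_-$ and $\zeta_+$ be the indicator functions of the subsets $[0,1/2)$ and $[1/2,1)$ of $\Xi$. We supply $\upC(I)\oplus\upL^0(I\times\Xi)$ with the commutative product
\[
(a,F)(b,G)=(ab,aG+bF),
\]
and with the product of the uniform topology and the topology of convergence in measure. Likewise, $W'\oplus\upL^2$ is a separable commutative unital Banach algebra for the norm $\norm f'+\norm h_2$ and the product $(f,h)(g,k)=(fg,\widehat fk+\widehat gh)$. By Proposition~\ref{prop:d},
\[
\Pi(f,h)=(\widehat f,\;df+h\zeta_+)
\]
is a continuous homomorphism from the latter algebra into the former. Its kernel is therefore closed. We let $B$ be its image, with the quotient norm. The elements of $B$ of the form $(0,F)$ constitute its radical, which has square zero.

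\begin{proposition}\label{prop:B}
The Banach algebra $B$ is amenable, and it contains $(0,\zeta_n)$ for all $n$.
\end{proposition}

\begin{proof}
The map $d$ annihilates $\delta_s$ if all components $m_n$ of $s$ are zero. Hence $B$ contains $(u_n^j,0)$ and $(w_n,0)$, with norms at most $e^{\varepsilon_n|j|}$ and $1$. By \eqref{eq:coordinate}, it also contains $X=(x,0)$. The continuity of $\Pi$ implies that $g(X)=(g|_I,0)$ for entire $g$. By Lemma~\ref{lem:amenable}, the closed unital subalgebra $C$ that is generated by $X$ is amenable.

Fix $n$ and $i$. Applying $\Pi$ to the two point masses in $W'$ that correspond to $v_{n,i}$ and to its inverse, we obtain elements
\[
c_\pm=\big(v_{n,i}^{\pm1},\,\pm v_{n,i}^{\pm1}\eta_{n,i}\big)=v_{n,i}^{\pm1}(X)\,(1\pm\nu_{n,i})
\]
of norm at most $6$, where $\nu_{n,i}=(0,\eta_{n,i})$. As $v_{n,i}(X)$ is invertible in $C$, we see that $\nu_{n,i}\in B$. By \eqref{eq:average}, $(0,\zeta_n)\in B$.

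We note that $C$ and the elements $(0,\zeta_n)$ together generate a dense subalgebra of $B$. Indeed, each $\eta_{n,i}$ is a linear combination of the $\zeta_r$, so this subalgebra contains all $\Pi(\delta_s,0)$. It also contains $\Pi(0,h)=h(X)(0,\zeta_+)$ for every polynomial $h$, and the polynomials are dense in $\upL^2$.

Let $D$ be a bounded derivation of $B$ with values in a dual Banach $B$-bimodule, and let $K$ be a bound for the module actions. Since $C$ is amenable, we can subtract an inner derivation and assume that $D$ vanishes on $C$. Then $D(cb)=D(bc)=Db\cdot c$ for $b\in B$ and $c\in C$, including $c=1$. It follows that
\[
Dc_+\cdot c_-=D\nu_{n,i}\cdot(1-\nu_{n,i}),\qquad
Dc_-\cdot c_+=-D\nu_{n,i}\cdot(1+\nu_{n,i}).
\]
The difference of these expressions is $2D\nu_{n,i}$. Hence $\norm{D\nu_{n,i}}\leq36K\norm D$ for all $n$ and $i$. Averaging over $i$ and using \eqref{eq:average}, we find that
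\[
\norm{D(0,\zeta_n)}\leq36K\norm D/n .
\]
Every term of the sequence $(\zeta_n)$ is repeated infinitely often, so $D(0,\zeta_n)=0$ for all $n$. Thus $D$ vanishes on a dense subalgebra, and $D=0$.
\end{proof}

It remains to bring in the module map from Section~\ref{sec:module_maps}.

\begin{theorem}\label{thm:derivation}
Assume \textup{CH}. Then the separable commutative unital amenable Banach algebra $B$ has a discontinuous derivation $D\colon B\to B$. Moreover, $B$ has a discontinuous automorphism, and it has two inequivalent complete algebra norms.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:module_map} to the algebra $Q$ from Definition~\ref{def:Q} and to $F_0=\zeta_-$. This gives a module map $\Lambda\colon M_Q\to\upL^2$ with $\Lambda\zeta_-\neq0$.

If $(a,F)=\Pi(f,h)$, then $a\in Q\cap\upL^\infty$ by Proposition~\ref{prop:quasi_analytic}, and $\zeta_-F=\zeta_-\,df\in M_Q$ by Proposition~\ref{prop:d}. We can therefore define a linear map $D\colon B\to B$ by
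\[
D(a,F)=\big(0,\Lambda(\zeta_-F)\,\zeta_+\big)=\Pi\big(0,\Lambda(\zeta_-F)\big).
\]
For $(a,F),(b,G)\in B$, we have
\[
\Lambda\big(\zeta_-(aG+bF)\big)=a\Lambda(\zeta_-G)+b\Lambda(\zeta_-F),
\]
so $D$ is a derivation. It is non-zero, because $(0,\zeta_-)\in B$ and $\Lambda\zeta_-\neq0$.

Suppose that $D$ were continuous. By Proposition~\ref{prop:B}, it would be inner as a derivation with values in the dual bimodule $B^{\ast\ast}$. Since $B$ is commutative, all such inner derivations are zero. Hence $D$ is discontinuous.

Finally, $D^2=0$ because $\zeta_-\zeta_+=0$, and the product of any two values of $D$ is zero. Consequently, $\mathrm{id}+D$ is an automorphism of $B$, with inverse $\mathrm{id}-D$. It is discontinuous, so $b\mapsto\norm{b+Db}$ is a complete algebra norm that is not equivalent to the given one.
\end{proof}

\begin{remark}
The proof also shows that, under CH, an amenable Banach algebra can have a derivation with values in a dual Banach bimodule that is not inner. Since CH is consistent relative to ZFC, neither the continuity of all derivations of amenable Banach algebras nor the uniqueness of their complete norms can be proved in ZFC, provided that ZFC is consistent.
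\end{remark}

\section{Comparison with crossed products}\label{sec:comparison}

Kepert \cite{kepert} has shown that an amenable Banach algebra need not contain a dense homomorphic image of the group algebra of an amenable group. The algebra in Theorem~\ref{thm:domain} is an extreme case, since it contains no non-trivial image of any of the unital crossed products in \cite{dehp}.

\begin{proposition}\label{prop:no_groups}
Let $A$ be as in Theorem~\ref{thm:domain}. Then:
\begin{enumerate}
\item Every bounded group of invertible elements of $A$ consists of constants;
\item If a discrete group $G$ acts on a unital $\upC^\ast$-algebra $C$ via $\alpha$, then every bounded homomorphism from $\ell^1(G,C;\alpha)$ into $A$ has its range in $\CC1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $\sup_{n\in\ZZ}\norm{a^n}<\infty$. Then $a$ takes its values in $\TT$. If $a(x_0)\neq a(x_1)$, choose a smooth function $g$ on $\TT$ that equals $1$ at $a(x_0)$ and vanishes near $a(x_1)$. Its Fourier series converges absolutely, so $g\circ a\in A$. This function is non-zero and vanishes on an interval, which is impossible. This proves (1).

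As $A$ is an integral domain, a non-zero homomorphism as in (2) is unital. The elements $u\delta_g$, with $u\in C$ unitary and $g\in G$, form a bounded group with dense linear span; see \cite[Lemma~2.1]{dehp}. Hence (2) follows from (1).
\end{proof}

Our examples thus owe their amenability to a different mechanism than group algebras do, and they do not decide whether every derivation of $\upL^1(G)$ is continuous. They do show that a proof in ZFC for amenable $G$ would have to use more than the amenability of $\upL^1(G)$.

Two further points are left open. The algebra $B$ has a non-zero radical, and we have not constructed a discontinuous derivation of a semisimple amenable Banach algebra into a Banach bimodule. Furthermore, the proof of Proposition~\ref{prop:module_map} depends on there being only countably many conditions at each stage. We do not know whether it is consistent with ZFC that all derivations of amenable Banach algebras are continuous.

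\end{document}
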